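# A short proof by vertex degrees of the Soria–Tradacete theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soria and Tradacete proved that, for $0<p\le1$, the complete graph uniquely minimizes and the star uniquely maximizes the $\ell^p$ (quasi)norm of the Hardy–Littlewood maximal operator among connected graphs on $n$ vertices. We prove the whole theorem, including both equality cases, from two pointwise estimates involving only vertex degrees. The proof does not use the usual reduction of the operator norm to point masses. The upper estimate also gives sharp results in a range where that reduction is false.

## 1. The theorem and earlier work

Let $G=(V,E)$ be a simple connected graph with $n\ge2$ vertices. (The case $n=1$ is trivial.) Let $B(x,r)$ be the closed ball for the graph distance $d$. For $f:V\to\mathbb R$, put

$$
Mf(x)=\max_{r\ge0}\frac1{|B(x,r)|}\sum_{z\in B(x,r)}|f(z)|,
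\qquad
\|M\|_p=\sup_{f\ne0}\frac{\|Mf\|_p}{\|f\|_p},
$$

where $\|f\|_p^p=\sum_x|f(x)|^p$. Write $\delta_y$ for the indicator function of the vertex $y$.

**Theorem** (Soria–Tradacete [1, Theorem 3.1]). *If $0<p\le1$, then*

$$
1+\frac{n-1}{n^p}\ \le\ \|M\|_p^p\ \le\ 1+\frac{n-1}{2^p}.
$$

*Equality holds on the left if and only if $G$ is the complete graph $K_n$. It holds on the right if and only if $G$ is a star $S_n$.*

### Earlier proofs

The proof in [1] rests on the *point-mass reduction* [1, Lemma 2.5]: a sublinear operator $T$ satisfies $\|T\|_p=\max_y\|T\delta_y\|_p$ when $0<p\le1$. It also uses a separate computation for $K_n$ [1, Proposition 2.7] and a case analysis for each uniqueness statement.

Later work treats related operators.

- Xiang and Zhao extended the theorem to fractional maximal operators from $\ell^p$ to $\ell^q$, for $0<p\le q\le1$. I know their result and their version of the reduction through [2, Theorem A] and [4, Section 2].
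- Liu, Lian and Wang [2, Theorem 1.1] treat the uncentered operator. They apply the reduction and identify the star by equality term by term. For the complete graph they cite the centered theorem.
- Lu and Zhao [3, Theorem 2.1] treat directed graphs. In the non-fractional case, they combine the reduction with the formula $M\delta_y(x)=|B(x,d(x,y))|^{-1}$ and argue term by term. Adapted to undirected graphs, this is the shortest earlier route I know.
- Lu, Shen and Zhao [4] treat spherical averages. They use the reduction and keep the two-case argument of [1] for the complete graph.

### What is new

The contribution is the proof in Section 2, which makes two simplifications.

1. One degree inequality gives the upper bound, the uniqueness of the star, and the upper estimate for $K_n$. Neither the point-mass reduction nor the formula for $M\delta_y$ is needed.
2. One vertex of degree less than $n-1$ gives the uniqueness of $K_n$, with no case analysis.

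The ingredients are elementary. Testing on point masses is standard. The pointwise bound (1) below appears in the last step of the proof in [1], where it is used only to exclude non-stars. The observation here is that this bound, together with a vertex at which $f$ is largest, replaces all the other upper estimates in that proof.

## 2. The proof

Put $b(x)=|B(x,1)|=1+\deg x$, so that $2\le b(x)\le n$.

**From above.** It suffices to consider $f\ge0$ with $\sum f^p=1$. Then $f\le1$, so $\sum f\le\sum f^p=1$. A ball centered at $x$ either equals $\{x\}$ or has at least $b(x)$ vertices. Hence

$$
Mf(x)\le\max\{f(x),\,1/b(x)\}. \tag{1}
$$

Thus $Mf(x)^p\le f(x)^p+b(x)^{-p}$. At a vertex $y$ where $f$ is largest we have $Mf(y)=f(y)$, so the last term can be dropped there. Summing over $x$ gives

$$
\|M\|_p^p\le1+\max_{y}\sum_{x\ne y}b(x)^{-p}. \tag{2}
$$

The right side is at most $1+(n-1)/2^p$. It is strictly smaller unless $n-1$ of the vertices have degree one, which for a connected graph means that $G$ is a star. For $K_n$ it equals $1+(n-1)/n^p$.

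**From below.** Averaging $\delta_y$ over the balls $\{y\}$, $V$ and $B(x,1)$ gives, respectively,

$$
M\delta_y(y)\ge1,\qquad
M\delta_y(x)\ge\frac1n\ \text{ for all }x,\qquad
M\delta_y(x)\ge\frac1{b(x)}\ \text{ if }xy\in E. \tag{3}
$$

Hence $\|M\|_p^p\ge\|M\delta_y\|_p^p\ge1+(n-1)/n^p$. If $G$ is not complete, some $x$ has $b(x)<n$, and choosing $y$ adjacent to $x$ makes the last inequality strict. If $G$ is a star, choosing $y$ to be its center gives $\|M\|_p^p\ge1+(n-1)/2^p$. $\qquad\blacksquare$

## 3. Comparison

The table lists the six assertions of the theorem and how each is obtained.

| Assertion | In [1] | Here |
|---|---|---|
| Upper bound | Point-mass reduction, then an estimate of $M\delta_y$ | (2) with $b\ge2$ |
| Only a star attains it | Split $V$ along $\{Mf=f\}$, then cases on where two non-leaves lie | (2) forces $n-1$ leaves |
| $K_n$ attains the lower bound | Separate proposition using the reduction | (2) with $b\equiv n$ |
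| Lower bound | Comparison with the operator on $K_n$, then that proposition | (3) for any $y$ |
| Only $K_n$ attains it | Two nonadjacent vertices, cases on the sizes of their unit balls, and pigeonhole | (3) for one edge |
| A star attains the upper bound | Test at the center | The same test |

The route through [3] first expands $f$ in point masses, applies sublinearity and the $p$-triangle inequality, and exchanges two sums. It then evaluates $M\delta_y$ using balls of every radius. In this way it finds an exact formula for the norm on every graph before estimating that norm. Section 2 omits this stage, since degrees already distinguish the two extremal graphs from all others.

## 4. Further consequences

Nothing in this section is needed for the theorem.

### A range where the point-mass reduction fails

For norms from $\ell^p$ to $\ell^q$ with $q<p$, point masses need not be extremal. Take $G=K_9$, $p=1$ and $q=1/2$. Every point mass gives $\|M\delta_y\|_q^q=1+8/3$. For distinct vertices $u,v$, the function $f=(\delta_u+\delta_v)/2$ gives the larger value $\|Mf\|_q^q=\sqrt2+7/3$.

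Inequality (1) nevertheless proves the star half of the theorem for every $q$. It also handles the weak-type quasinorm

$$
\|g\|_{p,\infty}=\max_{1\le j\le n}j^{1/p}g_j^*,
$$

where $g_1^*\ge\dots\ge g_n^*$ are the values of $|g|$. For $p\le1$, [1, Proposition 4.3] places the weak-type constant of the star between $n^{1/p}/2$ and $n^{1/p}$. The following result, which I have not seen stated elsewhere, determines it.

**Proposition.** *Let $0<p\le1$ and $0<q<\infty$. Then*

$$
\sup_{\|f\|_p=1}\|Mf\|_q^q\le1+\frac{n-1}{2^q},
\qquad
\sup_{\|f\|_p=1}\|Mf\|_{p,\infty}\le\frac{n^{1/p}}2 .
$$

*In each inequality, equality holds if and only if $G$ is a star.*

*Proof.* Take $f\ge0$ with $\|f\|_p=1$, and let $f$ be largest at $y$. Since $\sum f\le1$, we have $f(x)\le1/2$ for $x\ne y$. By (1),

$$
Mf(y)\le1,\qquad Mf(x)\le\tfrac12\quad(x\ne y). \tag{4}
$$

Both bounds follow, the second because $n^{1/p}/2\ge1$. The point mass at the center of a star gives equality throughout (4), so a star attains both bounds.

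Conversely, suppose that one of the bounds is an equality. We may assume $n\ge3$, since the connected graph on two vertices is a star. By compactness, some $f\ge0$ attains the supremum. Then (4) forces $Mf\ge1/2$ everywhere. For the weak-type bound, this is because only the term $j=n$ can reach $n^{1/p}/2$.

Consider any $x$ with $f(x)<1/2$. Some ball centered at $x$ has average at least $1/2$, and this ball is not $\{x\}$. As $\sum f\le1$, it has exactly two vertices and carries mass $1$. So $x$ is a leaf whose neighbor has mass greater than $1/2$. That neighbor must be $y$.

At least one such $x$ exists because $n\ge3$. Therefore $f(y)>1/2$. It follows that every $x\ne y$ has $f(x)<1/2$, and so is a leaf attached to $y$. $\qquad\blacksquare$

### The fractional version

Let $0\le\alpha<1$, and define $M_\alpha$ by replacing the factor $|B(x,r)|^{-1}$ in $M$ by $|B(x,r)|^{\alpha-1}$. Let $0<p\le1$ and $p\le q<\infty$, and put $s=q(1-\alpha)$. The same proof gives

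$$
1+\frac{n-1}{n^s}\le\sup_{\|f\|_p=1}\|M_\alpha f\|_q^q\le1+\frac{n-1}{2^s},
$$

with the same equality cases. This includes the theorem of Xiang and Zhao.

Indeed, if $f\ge0$ and $\|f\|_p=1$, then $\sum f\le1$ and $\sum f^q\le1$. As in (1),

$$
M_\alpha f(x)^q\le\max\{f(x)^q,\,b(x)^{-s}\}.
$$

If $f(y)^q\ge b(y)^{-s}$ for some $y$, summing as before gives

$$
\|M_\alpha f\|_q^q\le1+\sum_{x\ne y}b(x)^{-s}.
$$

Otherwise $\|M_\alpha f\|_q^q\le\sum_x b(x)^{-s}$, and the same bound holds for any $y$. This is the analogue of (2). The bounds (3) hold for $M_\alpha$ with their right sides raised to the power $1-\alpha$. Since $s>0$, the deductions in Section 2 apply unchanged.

## References

[1] J. Soria and P. Tradacete, *Best constants for the Hardy–Littlewood maximal operator on finite graphs*, J. Math. Anal. Appl. 436 (2016), 661–682; arXiv:1410.6204. Statements and numbering refer to the arXiv version.

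[2] F. Liu, Y. Lian and Y. Wang, *Sharp $L^p$ and variation inequalities for maximal operators on finite connected graphs*, arXiv:2611.15377 (2026).

[3] S. Lu and F. Zhao, *Sharp constants and extremal functions for the fractional Hardy–Littlewood maximal operator on finite directed graphs*, arXiv:2612.00894 (2026).

[4] S. Lu, Q. Shen and F. Zhao, *Sharp inequalities for fractional spherical maximal operators on finite graphs*, arXiv:2611.31818 (2026).
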